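\documentclass[final,1p,times]{elsarticle}

\usepackage[colorlinks=true]{hyperref}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{smith}{Smith's theorem}
\newtheorem*{oliver}{Oliver's theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newtheorem{no}[thm]{Standing notation}
\newtheorem*{note}{Note}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\F}{\mathscr{F}}

\begin{document}

\begin{frontmatter}
\title{Means, fixed points and absolute retracts for compact group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\colon X^n\rightarrow X$, $n\ge2$, be an \textit{equivariant $n$-mean} on a compact connected $G$-ANR $X$, where $G$ is a compact group; that is, $p$ is continuous and symmetric, is the identity on the diagonal, and commutes with $G$. Ju\'{a}rez-Anguiano asked whether $X$ must then be a $G$-AR. We settle this question for every pair $(G,n)$. The answer is yes iff the identity component of $G$ is abelian and each non-abelian finite simple group involved in $G$ can act on $n$ points without fixing any of them. In all other cases $G$ acts smoothly on a disc which has an equivariant $n$-mean and no fixed point. Thus the answer is yes for all $n$ iff $G$ is prosolvable, and for $G=A_5$ it is no exactly when $n\in\{2,3,4,7,8,9,13,14,19\}$. We also treat means that are invariant only under a transitive permutation group, and means with a small Lipschitz constant.
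\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}\label{sec1}
Let $G$ be a compact Hausdorff group and $X$ a \textit{$G$-space}; that is, $X$ is a metrizable space on which $G$ acts jointly continuously. Given $n\ge2$, a continuous map $p\colon X^n\rightarrow X$ is called an \textit{$n$-mean} if it is symmetric in its arguments and $p(x,\dotsc,x)=x$ for all $x\in X$. It is \textit{equivariant} if
\[
p(gx_1,\dotsc,gx_n)=gp(x_1,\dotsc,x_n)\quad\forall g\in G,\ x_1,\dotsc,x_n\in X.
\]
In the language of social choice, these three conditions are anonymity, unanimity and neutrality.

\begin{no}
\begin{enumerate}
\item Subgroups of compact groups are closed, and homomorphisms are continuous. We write $G^0$ for the identity component of $G$ and $X^H$ for the fixed point set of a subgroup $H$.
\item Connected spaces and contractible spaces are understood to be non-empty.
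\item $n\ge2$ is an integer and $\Gamma$ is a \textit{transitive} subgroup of the symmetric group $S_n$. It acts on $X^n$ by $(\sigma x)_i=x_{\sigma^{-1}i}$. If $\Lambda\le\Gamma$, then $\Lambda_i$ is the stabilizer of $i$ in $\Lambda$.
\end{enumerate}
\end{no}

Means on topological spaces go back to Aumann~\cite{Aum} and Eckmann~\cite{Eck}. Eckmann, Ganea and Hilton~\cite{EGH} proved that a compact connected polyhedron with an $n$-mean is contractible. Chichilnisky and Heal~\cite{CH} characterized contractibility by the existence of $n$-means for all $n$, and Weinberger~\cite{Wei} showed in their setting that one value of $n$ suffices. So a compact connected ANR has an $n$-mean if and only if it is an AR. Ju\'{a}rez-Anguiano raised the equivariant problem.

\begin{que}[{\cite{Jua}; see also \cite{JL}}]\label{q1}
Let $X$ be a compact connected $G$-ANR with an equivariant $n$-mean. Is $X$ a $G$-AR?
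\end{que}

Affirmative answers were obtained by Ju\'{a}rez-Anguiano~\cite{Jua} and by Jonard-P\'{e}rez and L\'{o}pez-Poo~\cite{JL} under additional hypotheses, such as connectedness of the fixed point sets, or finiteness of $G$ with $|G|$ dividing $n$. The following examples show what may happen in general.

\begin{exas}\label{ex1}
\begin{enumerate}
\item \textit{A compact $G$-AR has an equivariant $n$-mean for every $n$.} Indeed, it is an equivariant retract of a Banach $G$-space (cf.~$\S\ref{sec1.1.1}$), and we may follow the arithmetic mean by the retraction.

\item \textit{The ANR hypothesis cannot be dropped.} The dyadic solenoid is a compact connected abelian group in which doubling is an automorphism. The $2$-mean $(x+y)/2$ is equivariant for the action of this group on itself by translations, and there is no fixed point.

\item \textit{There is a $3$-dimensional compact contractible polyhedron on which $A_5$ acts without fixed points, and which has an equivariant $n$-mean iff $n\in\{2,3,4,7,8,9,13,14,19\}$.} See Example~\ref{ex3}.
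\end{enumerate}
\end{exas}

Thus the answer to Question~\ref{q1} depends on both $G$ and $n$, and it is not monotone in $n$. Our purpose is to determine it in all cases.

Arithmetic conditions of this kind are familiar for finite sets. Moulin~\cite{Mou} found one for anonymous and neutral voting rules. Carvalho and Krokhin~\cite{CK} used $A_5$ to construct a finite structure with cyclic operations of all arities but no symmetric operation of arity $5$. Our examples may be viewed as connected counterparts of theirs.

\subsection{Basic notions and preliminary lemmas}\label{sec1.1}

\subsubsection{Equivariant retracts}\label{sec1.1.1}
Let $X$ be a compact $G$-space with an invariant metric $d$. The group $G$ acts continuously by linear isometries on the Banach space $E=C(X)$, and $x\mapsto d(x,\cdot)$ is an equivariant isometric embedding of $X$ in $E$. Since Banach $G$-spaces are equivariant absolute extensors (cf.~\cite{Ant}), the usual definitions take the following form.
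\begin{description}
\item[(a)] $X$ is a \textit{$G$-ANR} if for some $\varepsilon>0$ there is a $G$-retraction $r\colon U\rightarrow X$, where $U$ is the open $\varepsilon$-neighborhood of $X$ in $E$.
\item[(b)] $X$ is a \textit{$G$-AR} if it is a $G$-retract of $E$.
\end{description}
Any other Banach $G$-space containing $X$ equivariantly may be used in place of $E$. Compact smooth $G$-manifolds and finite simplicial $G$-complexes are $G$-ANRs. It is clear that a compact $G/N$-ANR is a $G$-ANR, for any normal subgroup $N$.

We need the following theorem of James and Segal~\cite{JS}: \textit{for a compact Lie group $L$, an $L$-map between $L$-ANRs is an $L$-homotopy equivalence if it is a homotopy equivalence on the fixed point set of every subgroup.} The next lemma collects its standard consequences.

\begin{lem}\label{lem1}
Let $X$ be a compact $G$-ANR. Then:
\begin{enumerate}
\item[$(1)$] Every non-empty fixed point set $X^H$ is a compact ANR.
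\item[$(2)$] There is a normal subgroup $N$ such that $L=G/N$ is a Lie group, and $X^N$ is an $L$-ANR and a strong $G$-deformation retract of $X$.
\item[$(3)$] If $X$ is a $G$-AR, then every $X^H$ is contractible. Conversely, if $X^H$ is contractible for all $H\supseteq N$, then $X$ is a $G$-AR.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varepsilon$, $U$ and $r$ be as in (\textbf{a}).

(1) $X^H$ is a retract of the open subset $U\cap E^H$ of the Banach space $E^H$.

(2) The set of all $g$ with $\sup_xd(gx,x)<\varepsilon/2$ is a neighborhood of the identity. So it contains a normal subgroup $N$ such that $G/N$ is a Lie group. Averaging over $N$ gives a $G$-equivariant projection $P\colon E\rightarrow E^N$ with $\|Px-x\|<\varepsilon$ on $X$. Then $(x,t)\mapsto r((1-t)x+tPx)$ is a strong $G$-deformation retraction of $X$ onto $X^N$. Also $X^N$ is an $L$-retract of $U\cap E^N$, and so it is an $L$-ANR.

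(3) If $X$ is a $G$-retract of $E$, then $X^H$ is a retract of $E^H$. Conversely, if $X^H$ is contractible for all $H\supseteq N$, then $X^N$ is $L$-contractible by the James--Segal theorem. By (2) there is a $G$-homotopy $c\colon X\times[0,1]\rightarrow X$ from the identity to a constant $x_0\in X^G$. Put
\[
R(y)=c\bigl(r(y),\min\{1,2\,\mathrm{dist}(y,X)/\varepsilon\}\bigr)\ \textrm{ for }y\in U,\qquad R(y)=x_0\ \textrm{ for }y\notin U.
\]
Then $R$ is a $G$-retraction of $E$ onto $X$.
\end{proof}

We will also use the following classical fact, which needs no assumption on dimension.

\begin{smith}[{cf.~\cite[Chapter~III, $\S$7]{Bre}}]
If a group of prime order $q$ acts on a compact space that is acyclic for \v{C}ech cohomology mod $q$, then so is the fixed point set. In particular the fixed point set is connected.
\end{smith}

\subsubsection{Means}
Our arguments allow us to weaken the symmetry of a mean.
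\begin{description}
\item[(c)] A \textit{$\Gamma$-mean} on $X$ is a continuous map $p\colon X^n\rightarrow X$ such that $p(x,\dotsc,x)=x$ for all $x\in X$ and $p\circ\sigma=p$ for all $\sigma\in\Gamma$.
\end{description}
So an $n$-mean is an $S_n$-mean. In voting theory, a rule invariant under a transitive group is called equitable (cf.~\cite{BHJ}). The following lemma and its proof are known for $\Gamma=S_n$. We repeat the argument to show that transitivity is enough.

\begin{lem}[{cf.~\cite{EGH,Wei} for $\Gamma=S_n$}]\label{lem2}
A compact connected ANR $Y$ with a $\Gamma$-mean $p$ is contractible.
\end{lem}

\begin{proof}
Fix $y_0\in Y$ and let $f(y)=p(y,y_0,\dotsc,y_0)$. As $\Gamma$ is transitive, the same map results if $y$ is put in any other position. Let $k\ge1$ and let $\theta$ be the endomorphism of $\pi_k(Y,y_0)$ induced by $f$. Then $p$ induces the homomorphism $(a_1,\dotsc,a_n)\mapsto\theta(a_1)\dotsm\theta(a_n)$. Hence any two values of $\theta$ commute, and $a=\theta(a)^n$ for all $a$. It follows that $\pi_k(Y)$ is abelian, and that $\theta$ and multiplication by $n$ are mutually inverse automorphisms.

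Thus $f$ has a homotopy inverse $f'$, and $(y,y')\mapsto f'p(y,y',y_0,\dotsc,y_0)$ makes $Y$ an $H$-space. Since $Y$ is dominated by a finite polyhedron, its total integral homology is finitely generated. By Serre's finiteness theorems for $H$-spaces, each $\pi_k(Y)$ is finitely generated. Being $n$-divisible it is finite, and hence so is $H_k(Y;\mathbb{Z})$ for each $k\ge1$.

By Browder~\cite[Theorem~7.1]{Bro}, the top non-zero homology group of a connected $H$-space with finitely generated total homology is infinite cyclic. So $H_k(Y;\mathbb{Z})=0$ for all $k\ge1$. Since $\pi_1(Y)$ is abelian, $Y$ is simply connected and therefore contractible.
\end{proof}

\subsubsection{Simple groups moved by a permutation group}
Let $\Sigma$ be a non-abelian finite simple group.
\begin{description}
\item[(d)] $\Sigma$ is \textit{involved} in $G$ if it is a quotient of a subgroup of a finite quotient of $G$.
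\item[(e)] We say that $\Gamma$ \textit{moves} $\Sigma$ if there are a subgroup $\Lambda\le\Gamma$ and an epimorphism $\psi\colon\Lambda\rightarrow\Sigma$ such that $\psi(\Lambda_i)\not=\Sigma$ for $i=1,\dotsc,n$.
\end{description}
Clearly a solvable $\Gamma$ moves no $\Sigma$. At the other extreme we have the following.

\begin{lem}\label{lem3}
The following statements are pairwise equivalent:
\begin{enumerate}
\item[$(1)$] $S_n$ moves $\Sigma$.
\item[$(2)$] $n$ is a sum of indices of proper subgroups of $\Sigma$, repetitions being allowed.
\item[$(3)$] $\Sigma$ has an action on $n$ points with no fixed point.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)\Rightarrow(2)$: The $\Lambda$-orbit of $i$ has size $[\Lambda:\Lambda_i]$, which is a multiple of $[\Sigma:\psi(\Lambda_i)]$. Now add up the sizes of the orbits.

$(2)\Rightarrow(3)$: Take the disjoint union of the corresponding coset spaces.

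$(3)\Rightarrow(1)$: The action is faithful because $\Sigma$ is simple. Let $\Lambda$ be the image of $\Sigma$ in $S_n$, and let $\psi$ be the inverse isomorphism.
\end{proof}

\subsection{Main theorems}
Question~\ref{q1} is answered by the case $\Gamma=S_n$ of the following theorem, together with Lemma~\ref{lem3}.

\begin{thm}\label{thmA}
Let $G$ be a compact group and $\Gamma$ a transitive subgroup of $S_n$, $n\ge2$. Then the following statements are pairwise equivalent:
\begin{enumerate}
\item[$(1)$] Every compact connected $G$-ANR with an equivariant $\Gamma$-mean is a $G$-AR.
\item[$(2)$] Every compact connected $G$-ANR with an equivariant $\Gamma$-mean has a fixed point.
\item[$(3)$] Every smooth action of a Lie quotient of $G$ on a disc that admits an equivariant $\Gamma$-mean has a fixed point.
\item[$(4)$] $G^0$ is abelian, and $\Gamma$ moves every non-abelian finite simple group involved in $G$.
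\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ holds by (3) of Lemma~\ref{lem1}, and $(2)\Rightarrow(3)$ is obvious. We will prove $(4)\Rightarrow(1)$ in $\S\ref{sec2}$ and $(3)\Rightarrow(4)$ in $\S\ref{sec3}$.
\end{proof}

The condition on $G$ can be traded for a metric condition on the mean. This is our second theorem, which will be proved in $\S\ref{sec4}$.

\begin{thm}\label{thmB}
Let $G$ be any compact group and $X$ a compact connected $G$-ANR with an invariant metric $d$. Suppose $X$ has an equivariant $\Gamma$-mean $p$ such that
\[
d(p(x),p(y))\le\lambda{\sum}_{i=1}^nd(x_i,y_i)\quad\forall x,y\in X^n,
\]
where $0<\lambda<1/\sqrt{n}$. Then $X$ is a $G$-AR.
\end{thm}

\begin{note}
The arithmetic mean on a convex set satisfies this inequality with $\lambda=1/n$.
\end{note}

\subsection{Applications}
Recall that $G$ is \textit{prosolvable} if all of its Lie quotients are solvable. Equivalently, $G^0$ is abelian and no non-abelian finite simple group is involved in $G$. Since a solvable $\Gamma$ moves no such group, Theorem~\ref{thmA} yields at once:

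\begin{cor}\label{cor1}
Let $\Gamma$ be solvable; for instance, let $\Gamma$ be cyclic, or let $\Gamma=S_n$ with $n\in\{2,3,4\}$. Then $(1)$ of Theorem~\ref{thmA} holds iff $G$ is prosolvable. Moreover, Question~\ref{q1} has an affirmative answer for all $n\ge2$ iff $G$ is prosolvable.
\end{cor}

For Lie groups, the behavior for large $n$ depends only on the identity component.

\begin{cor}\label{cor2}
Let $G$ be a compact Lie group. Then:
\begin{enumerate}
\item[$(1)$] If $G^0$ is not abelian, then Question~\ref{q1} has a negative answer for every $n\ge2$.
\item[$(2)$] If $G^0$ is abelian, and in particular if $G$ is finite, then the answer is affirmative for all but finitely many $n$. It is affirmative whenever $|G/G^0|$ divides $n$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) is contained in Theorem~\ref{thmA}. For (2), note that only finitely many non-abelian simple groups $\Sigma$ are involved in $G$, and their orders divide $|G/G^0|$. The Sylow subgroups of $\Sigma$ are proper and their indices have greatest common divisor $1$. So every large $n$ is a sum of such indices. Every multiple of $|\Sigma|$ is a sum of copies of the index of the trivial subgroup. Now apply Lemma~\ref{lem3} and Theorem~\ref{thmA}.
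\end{proof}

\begin{cor}\label{cor3}
For $G=A_5$, Question~\ref{q1} has a negative answer iff $n\in\{2,3,4,7,8,9,13,14,19\}$.
\end{cor}

\begin{proof}
The only non-abelian simple group involved in $A_5$ is $A_5$. Its maximal subgroups have indices $5$, $6$ and $10$. The listed numbers are exactly the integers $n\ge2$ that are not of the form $5a+6b$ with $a,b\ge0$.
\end{proof}

Finally we can decide for which groups the theorem of Chichilnisky and Heal has an equivariant version.

\begin{cor}[{cf.~\cite{CH} for trivial $G$}]\label{cor4}
For a compact group $G$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] A compact connected $G$-ANR is a $G$-AR iff it has an equivariant $n$-mean for every $n\ge2$.
\item[$(2)$] $G^0$ is abelian.
\end{enumerate}
\end{cor}

\begin{proof}
Let $G^0$ be abelian. In view of 1.~of Examples~\ref{ex1}, we need only consider a compact connected $G$-ANR $X$ with equivariant $n$-means for all $n$. Take $N$ and $L$ as in Lemma~\ref{lem1}. Then $X^N$ is a compact connected $L$-ANR, and the means restrict to it. Since $L^0$ is the image of $G^0$, it is abelian. So $X^N$ is an $L$-AR by Corollary~\ref{cor2}, and $X$ is a $G$-AR by Lemma~\ref{lem1}.

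If $G^0$ is not abelian, then Proposition~\ref{prop3} below gives a single fixed point free action on a disc that has equivariant $n$-means for all $n$.
\end{proof}

\section{Contractibility of fixed point sets}\label{sec2}
This section proves $(4)\Rightarrow(1)$ of Theorem~\ref{thmA}. Throughout it, $X$ is a compact connected $G$-ANR with an equivariant $\Gamma$-mean $p$.

The mean restricts to each fixed point set. Hence by Lemmas~\ref{lem1} and \ref{lem2}:
\begin{description}
\item[($\star$)] \textit{If $X^H$ is connected, then it is contractible.}
\end{description}
In particular $X$ is contractible. The point is therefore to prove connectedness. Smith theory will do this at the abelian composition factors and the mean at the non-abelian ones, while ($\star$) restores contractibility after each step.

\subsection{Using Smith theory}

\begin{lem}\label{lem4}
Let $H\le G$. Then $X^H$ is contractible in each of the following cases:
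\begin{enumerate}
\item[$(1)$] $H$ has a normal subgroup $K$ of prime index such that $X^K$ is contractible.
\item[$(2)$] $H$ is an abelian Lie group.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Smith's theorem to the action of $H/K$ on $X^K$, and then use ($\star$).

(2) If $H$ is finite, this follows from (1) by induction on $|H|$. In general $H$ is the product of a torus and a finite abelian group. So the subgroups $H_k=\{h\in H\,|\,h^{k!}=e\}$ are finite, they increase with $k$, and their union is dense in $H$. Hence $X^H=\bigcap_kX^{H_k}$ is the intersection of a decreasing sequence of compact connected sets. It is thus connected, and ($\star$) applies.
\end{proof}

\subsection{Using the mean}
When $H$ is finite and $|H|=n$, an equivariant $n$-mean sends every orbit to a fixed point (cf.~\cite{Jua,JL}). We extend this device to several orbits of different sizes.

\begin{lem}\label{lem5}
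Let $H\le G$, and let $\pi\colon H\rightarrow\Sigma$ be an epimorphism onto a non-abelian finite simple group moved by $\Gamma$. If $X^{\pi^{-1}(B)}$ is connected for every proper subgroup $B$ of $\Sigma$, then $X^H$ is contractible.
\end{lem}

\begin{proof}
Take $\psi\colon\Lambda\rightarrow\Sigma$ as in (\textbf{e}), and set
\begin{gather*}
M=\{(h,\sigma)\in H\times\Lambda\,|\,\pi(h)=\psi(\sigma)\},\\
Z=\{x\in X^n\,|\,x_{\sigma i}=hx_i\ \ \forall(h,\sigma)\in M,\ 1\le i\le n\}.
\end{gather*}
The group $M$ projects onto both $H$ and $\Lambda$. Let $i_1,\dotsc,i_s$ represent the $\Lambda$-orbits in $\{1,\dotsc,n\}$, and put $K_j=\pi^{-1}(\psi(\Lambda_{i_j}))$. A point of $Z$ is determined by its coordinates $x_{i_1},\dotsc,x_{i_s}$, and the only constraint on them is that $x_{i_j}\in X^{K_j}$. So
\[
Z\cong X^{K_1}\times\dotsm\times X^{K_s}.
\]
Since each $\psi(\Lambda_{i_j})$ is a proper subgroup of $\Sigma$, the space $Z$ is connected.

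Let $x\in Z$ and $h\in H$, and choose $\sigma$ with $(h,\sigma)\in M$. Then
\[
hp(x)=p(hx_1,\dotsc,hx_n)=p(x_{\sigma1},\dotsc,x_{\sigma n})=p(x).
\]
Thus $p(Z)\subseteq X^H$. On the other hand, if $y\in X^H$, then $(y,\dotsc,y)\in Z$ and $p(y,\dotsc,y)=y$. Therefore $X^H=p(Z)$ is connected, and it is contractible by ($\star$).
\end{proof}

\begin{proof}[\textbf{Proof of $(4)\Rightarrow(1)$ of Theorem~\ref{thmA}}]
Take $N$ and $L=G/N$ as in Lemma~\ref{lem1}. Then $X^N$ is a compact connected $L$-ANR with an equivariant $\Gamma$-mean, and $L$ inherits condition (4). By (3) of Lemma~\ref{lem1}, we may thus assume that $G$ is a Lie group, and we must show that $X^H$ is contractible for each $H\le G$.

We use induction on the order of the finite group $\bar{H}=H/(H\cap G^0)$, which is a subgroup of $G/G^0$. If $\bar{H}$ is trivial, then $H$ is abelian and (2) of Lemma~\ref{lem4} applies.

Otherwise $\bar{H}$ has a simple quotient $\Sigma$. Let $\pi\colon H\rightarrow\Sigma$ be the resulting epimorphism. For each proper subgroup $B$ of $\Sigma$, the set $X^{\pi^{-1}(B)}$ is contractible by the induction hypothesis. If $\Sigma$ has prime order, then (1) of Lemma~\ref{lem4} applies with $K=\ker\pi$. If $\Sigma$ is non-abelian, then it is involved in $G$. So $\Gamma$ moves it, and Lemma~\ref{lem5} applies. This completes the induction and the proof.
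\end{proof}

\section{When does a disc carry an equivariant mean?}\label{sec3}
We now turn to $(3)\Rightarrow(4)$ of Theorem~\ref{thmA}. Let $L$ be a compact Lie group. By a \textit{family} we mean a non-empty set $\F$ of subgroups of $L$ that is closed under conjugation and under passage to subgroups. We say that a compact $L$-space $D$ \textit{realizes} $\F$ if $D^K$ is contractible for $K\in\F$ and empty for $K\notin\F$. The underlying actions in our examples come from the following result.

\begin{oliver}[{\cite[Theorem~4]{Oli}}]
Let $\F$ be a family of subgroups of a compact Lie group $L$ such that:
\begin{enumerate}
\item[$\mathrm{(O1)}$] if $K\in\F$ is normal in $K'\le L$ and $K'/K$ is solvable, then $K'\in\F$;
\item[$\mathrm{(O2)}$] $\F$ is closed with respect to the Hausdorff metric.
\end{enumerate}
Then $\F$ is realized by a smooth action of $L$ on a disc.
\end{oliver}

Condition (O2) is automatic if $L$ is finite. It remains to find out when such a disc has a mean.

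\subsection{A criterion}
Let $\pr\colon L\times\Gamma\rightarrow L$ be the projection. For $M\le L\times\Gamma$, write $M_i=\{(l,\sigma)\in M\,|\,\sigma i=i\}$.

\begin{defn}
A family $\F$ is \textit{$\Gamma$-closed} if, for every $M\le L\times\Gamma$,
\[
\pr(M_i)\in\F\ \textrm{ for }i=1,\dotsc,n\quad\Longrightarrow\quad\pr(M)\in\F.
\]
\end{defn}

\begin{prop}\label{prop1}
Let $D$ be a compact $L$-ANR that embeds equivariantly in a finite-dimensional orthogonal representation $V$ of $L$. If $D$ realizes a $\Gamma$-closed family $\F$, then $D$ has an equivariant $\Gamma$-mean.
\end{prop}

\begin{note}
By the Mostow--Palais theorem (cf.~\cite[Chapter~VI]{Bre}), a smooth action on a disc has such an embedding.
\end{note}

\begin{proof}
We use the following standard extension principle. Let $B$ be a compact Lie group, $W$ a $B$-CW complex, and $Y$ a $B$-space such that $Y^M$ is contractible for every isotropy group $M$ of $W$. Then a $B$-map $W\rightarrow Y$ exists, and any two such maps are $B$-homotopic. Indeed, extending a $B$-map over a cell $B/M\times D^k$ amounts to extending a map $S^{k-1}\rightarrow Y^M$ over $D^k$. By Illman~\cite{Ill}, every smooth $B$-manifold is a $B$-CW complex.

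Choose $\varepsilon>0$ and an $L$-retraction $r\colon U\rightarrow D$, where $U$ is the open $\varepsilon$-neighborhood of $D$ in $V$. A subgroup of $L$ that fixes a point $u\in U$ also fixes $r(u)$, and so it belongs to $\F$.

Let $L\times\Gamma$ act on $U^n$ by $((l,\sigma)u)_i=lu_{\sigma^{-1}i}$, and on $D$ through $\pr$. Let $M$ be the isotropy group of a point $u\in U^n$. Then $\pr(M_i)$ fixes $u_i$, so $\pr(M_i)\in\F$ for each $i$. Since $\F$ is $\Gamma$-closed, $D^M=D^{\pr(M)}$ is contractible. The extension principle thus gives a map
\[
q\colon U^n\rightarrow D
\]
that is $L$-equivariant and $\Gamma$-invariant. By the same principle there is an $L$-homotopy $F\colon U\times[0,1]\rightarrow D$ with
\[
F(u,0)=r(u)\quad\textrm{and}\quad F(u,1)=q(u,\dotsc,u).
\]

We now correct $q$ near the diagonal. For $x\in D^n$ put
\[
a(x)=\frac{1}{n}{\sum}_{i=1}^nx_i,\qquad t(x)=\frac{3}{\varepsilon}\max_i\|x_i-a(x)\|.
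\]
If $t(x)\le2$, then each segment from $a(x)$ to $x_i$ lies in $U$. Writing $a=a(x)$ and $t=t(x)$, define
\[
p(x)=\begin{cases}
F(a,t)&\textrm{if }0\le t\le1,\\
q\bigl(a+(t-1)(x_1-a),\dotsc,a+(t-1)(x_n-a)\bigr)&\textrm{if }1\le t\le2,\\
q(x)&\textrm{if }t\ge2.
\end{cases}
\]
The formulas agree at $t=1$ and at $t=2$, so $p\colon D^n\rightarrow D$ is continuous. The function $t$ is invariant under $L\times\Gamma$, while $a$ and $q$ are $L$-equivariant and $\Gamma$-invariant. Hence $p$ is $L$-equivariant and $\Gamma$-invariant. Finally $p(y,\dotsc,y)=F(y,0)=y$ for all $y\in D$. This proves Proposition~\ref{prop1}.
\end{proof}

\subsection{Simple group condition}

\begin{prop}\label{prop2}
Let $L$ be a finite group and $\Sigma$ a non-abelian simple group involved in $L$. Let $\F$ consist of the subgroups of $L$ in which $\Sigma$ is not involved. Then:
\begin{enumerate}
\item[$(1)$] $\F$ is realized by a smooth action of $L$ on a disc $D$, and $D^L=\emptyset$.
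\item[$(2)$] If $\Gamma$ does not move $\Sigma$, then $\F$ is $\Gamma$-closed, and so $D$ has an equivariant $\Gamma$-mean.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Clearly $\F$ is a family and $L\notin\F$. If $K$ is normal in $K'$, then a simple group involved in $K'$ is involved in $K$ or in $K'/K$. So (O1) holds, and Oliver's theorem applies.

(2) Suppose that $M\le L\times\Gamma$ has $\pr(M_i)\in\F$ for all $i$, but $\pr(M)\notin\F$. Then there are $K\le\pr(M)$ and an epimorphism $\pi\colon K\rightarrow\Sigma$. Replacing $M$ by $M\cap\pr^{-1}(K)$, we may assume $\pr(M)=K$. Let $\theta=\pi\circ\pr\colon M\rightarrow\Sigma$. This map is onto, while $\theta(M_i)\not=\Sigma$ for every $i$ because $\pr(M_i)\in\F$.

Let $\Lambda$ be the image and $M_0$ the kernel of the projection $M\rightarrow\Gamma$. Since $M_0\subseteq M_1$, the normal subgroup $\theta(M_0)$ of $\Sigma$ is proper, and hence trivial. So $\theta$ induces an epimorphism $\psi\colon\Lambda\rightarrow\Sigma$. As $M_i$ is the preimage of $\Lambda_i$ in $M$, we have $\psi(\Lambda_i)=\theta(M_i)\not=\Sigma$ for all $i$. Thus $\Gamma$ moves $\Sigma$, a contradiction. The last assertion follows from Proposition~\ref{prop1}.
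\end{proof}

For $A_5$ we can replace the disc by a small classical complex.

\begin{exa}\label{ex3}
Floyd and Richardson~\cite{FR} constructed an action of $A_5$ on a finite acyclic $2$-complex $Y$, a spine of the punctured Poincar\'{e} sphere. It has no fixed point, and $Y^K$ is a tree for every non-trivial proper subgroup $K$ (cf.~\cite{OS}).

Let $X=Y*A_5$ be the join of $Y$ with one free orbit. Then $X$ is $3$-dimensional, acyclic and simply connected, and $X^K=Y^K$ for $K\not=\{e\}$. So $X$ realizes the family of proper subgroups of $A_5$, which is the family of Proposition~\ref{prop2} for $L=\Sigma=A_5$. By Propositions~\ref{prop1} and \ref{prop2}, $X$ has an equivariant $\Gamma$-mean whenever $\Gamma$ does not move $A_5$. By $\S\ref{sec2}$ it has none otherwise.

In particular, $X$ has equivariant cyclic means of all orders. It has an equivariant $n$-mean exactly for the nine values of $n$ in Corollary~\ref{cor3}.
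\end{exa}

\subsection{Identity component condition}

\begin{prop}\label{prop3}
Let $L$ be a compact Lie group with $L^0$ non-abelian. Then $L$ acts smoothly and without fixed points on a disc that has an equivariant $\Gamma$-mean for every $n\ge2$ and every transitive $\Gamma\le S_n$.
\end{prop}

\begin{proof}
Let $\F=\{K\le L\,|\,K^0\textrm{ is abelian}\}$. This is a family and $L\notin\F$. It is $\Gamma$-closed for every $\Gamma$, because $\pr(M_i)$ has finite index in $\pr(M)$ and so the two groups have the same identity component. By Oliver's theorem and Proposition~\ref{prop1}, it suffices to verify (O1) and (O2).

(O1): If $K\in\F$ is normal in $K'$ and $K'/K$ is solvable, then the Lie algebra of $K'$ is solvable. Since $K'$ is compact, this Lie algebra is abelian.

(O2): Embed $L$ in a unitary group. By Jordan's theorem there is an integer $J$ such that every finite subgroup of $L$ has an abelian normal subgroup of index at most $J$. Put $m=J!$. We claim that
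\begin{equation}\label{eq1}
K\in\F\quad\Longleftrightarrow\quad x^my^m=y^mx^m\ \ \forall x,y\in K.
\end{equation}
If this identity holds in $K$, then $K^0$ is abelian, since every element of a compact connected Lie group is an $m$th power.

Conversely, let $T=K^0$ be a torus. Choose a finite subgroup $C$ of $K$ meeting every component (cf.~\cite{BS}), and let $T_k=\{t\in T\,|\,t^{k!}=e\}$. Each $T_k$ is finite and normal in $K$. So the groups $CT_k$ form an increasing sequence of finite subgroups whose union is dense in $K$. The identity holds in each $CT_k$ by the choice of $m$, and therefore it holds in $K$.

This proves \eqref{eq1}. The right side of \eqref{eq1} passes to Hausdorff limits, so (O2) holds.
\end{proof}

\begin{proof}[\textbf{Proof of $(3)\Rightarrow(4)$ of Theorem~\ref{thmA}}]
Suppose that (4) fails. If $G^0$ is not abelian, then some Lie quotient of $G$ has a non-abelian identity component, because the Lie quotients separate the points of $G$. In this case Proposition~\ref{prop3} shows that (3) fails.

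Otherwise, some non-abelian simple group not moved by $\Gamma$ is involved in a finite quotient of $G$. Then (3) fails by Proposition~\ref{prop2}. This finishes the proof of Theorem~\ref{thmA}.
\end{proof}

\section{Lipschitz means}\label{sec4}
Here we prove Theorem~\ref{thmB}. The idea of obtaining fixed points from concentration of measure is due to Gromov and Milman~\cite{GM}. We need only the following case of the Efron--Stein inequality~\cite{ES}: \textit{if a real function of $m$ independent random variables changes by at most $c$ when any one variable is changed, then its variance is at most $mc^2$.}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmB}}]
Regard $X$ as a subset of $E=C(X)$, and take $\varepsilon$, $U$ and $r$ as in (\textbf{a}). Let $\Delta$ be the diameter of $X$. By Lemma~\ref{lem2}, $X$ is contractible. So by Lemma~\ref{lem1} it suffices to show that $X^H$ is a retract of $X$ for each $H\le G$.

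Define $p_k\colon X^{n^k}\rightarrow X$ by $p_1=p$ and
\[
p_{k+1}(x^1,\dotsc,x^n)=p(p_k(x^1),\dotsc,p_k(x^n)),\quad x^1,\dotsc,x^n\in X^{n^k}.
\]
Then $p_k$ is equivariant, is the identity on the diagonal, and is $\lambda^k$-Lipschitz in each variable. Let $h_1,\dotsc,h_{n^k}$ be independent Haar distributed elements of $H$. For $x\in X$ put
\[
\xi_k(x)=p_k(h_1x,\dotsc,h_{n^k}x)\quad\textrm{and}\quad b_k(x)=\mathbb{E}\,\xi_k(x)\in E.
\]
The map $b_k$ is continuous. It takes values in $E^H$, since the law of $\xi_k(x)$ is $H$-invariant. Moreover $b_k(x)=x$ for $x\in X^H$.

Let $z_1,\dotsc,z_s$ be an $\varepsilon/4$-net in $X$. As elements of $C(X)$, both $\xi_k(x)$ and $b_k(x)$ are $1$-Lipschitz functions. Hence
\[
\|\xi_k(x)-b_k(x)\|\le\frac{\varepsilon}{2}+{\sum}_{j=1}^s\bigl|d(\xi_k(x),z_j)-\mathbb{E}\,d(\xi_k(x),z_j)\bigr|.
\]
By the Efron--Stein inequality, each $d(\xi_k(x),z_j)$ has variance at most $n^k\lambda^{2k}\Delta^2$. Therefore
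\[
\mathrm{dist}(b_k(x),X)\le\mathbb{E}\,\|\xi_k(x)-b_k(x)\|\le\frac{\varepsilon}{2}+s\Delta(n\lambda^2)^{k/2}\quad\forall x\in X.
\]
Since $n\lambda^2<1$, we have $b_k(X)\subseteq U$ for large $k$. Then $r\circ b_k$ is a retraction of $X$ onto $X^H$, as required.
\end{proof}

So the means constructed in $\S\ref{sec3}$ cannot satisfy the inequality of Theorem~\ref{thmB} with $\lambda<1/\sqrt{n}$, for any invariant metric. We do not know whether this bound is sharp.

\begin{que}
Does Theorem~\ref{thmB} remain true for all $\lambda<1$?
\end{que}

\end{document}
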